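# Exact solutions near degenerate backgrounds in $f(R)$ gravity: rigidity and three hidden degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric $f(R)$ models with $f(R_0)=f'(R_0)=0$ have an empty linearised spectrum on backgrounds with $R=R_0$, although the full theory has three degrees of freedom. We study the exact solutions near these backgrounds, with no symmetry assumption and for any order of degeneracy. No exact solution has a localised excitation of $R$, whatever its amplitude. A background can be approached by solutions with $R\not\equiv R_0$ only if it carries a static potential, and we prove a converse for positive potentials. We then find necessary conditions for a linear perturbation to be tangent to a family of such solutions, and show that they are sufficient when the potential is positive. They form a hyperbolic system with exactly three degrees of freedom. The graviton and the scalar thus reappear at first order in the metric, on Minkowski and (anti-)de Sitter space-times in particular.

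## I. Introduction

Metric $f(R)$ gravity generically propagates a massless graviton and a scalar, the scalaron [1]. This count fails on certain backgrounds. For $f(R)=\alpha R^2$ on flat space-time, the graviton was found to be missing in [2], and the whole linear spectrum was later shown to be empty [3,4].

Casado-Turrión, de la Cruz-Dombriz and Dobado traced this behaviour to the conditions $f(R_0)=f'(R_0)=0$, which define the *$R_0$-degenerate* models [5]. In [6] they showed that no such model has localised linear modes on a maximally-symmetric (MS) background with $R=R_0$.

That result has since been extended. Barker and Glavan [7] showed that $R^2$ gravity has no normalisable modes on any scalar-flat background, at any order of perturbation theory. Since their Hamiltonian analysis gives three degrees of freedom, they concluded that these are non-perturbative. Glavan and Vokrouhlický [8] obtained the empty linear spectrum for general $f$ on all backgrounds with $f=f'=0$. Both works also found cosmologies that cross $f'(R)=0$, and [8] derived a regularity condition for linear perturbations at the crossing. See also [9,10] for the Minkowski case.

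These works leave open which exact solutions lie near a degenerate background, and what becomes of the three degrees of freedom there. We address both questions. Results 1 and 2 turn the absence of localised scalaron modes into a theorem about the full equations. Result 3 gives a criterion for a background to be a limit of solutions with $R\not\equiv R_0$. Result 4, our main finding, gives the first-order spectrum of those solutions, and Result 5 evaluates it on MS backgrounds. Result 6 treats solutions that cross $f'(R)=0$.

Several ideas are borrowed. The transport argument of Section II comes from the theory of Riemannian static potentials [11,12]. Nguyen and Azreg-Aïnou [13] observed that a static, spherical family of $R^2$ solutions tends to an $\omega=0$ Brans–Dicke solution as $R\to0$, which is an instance of the limit in Section IV. Appendix A adapts the local linearisation stability of General Relativity [14]. Section VI builds on the theory of isotropic singularities [15,16].

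The article is arranged as follows. Section II recasts the equations of motion (EOM), and Section III proves rigidity. Section IV treats general backgrounds, Section V the MS ones, and Section VI the crossings. Section VII contains our conclusions. The two existence proofs are in Appendices A and B, which may be left for a second reading.

## II. The exact scalaron equation in degenerate models

We work in vacuum, with the sign conventions of [6]. Space-times are connected, metrics are smooth, and $f$ is analytic and non-constant. With $\varphi\equiv f'(R)$, the EOM are
$$
\varphi R_{\mu\nu}-\tfrac12 fg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\varphi=0 .
$$
Their trace is $3\Box\varphi=2f-R\varphi$, so they are equivalent to
$$
\nabla_\mu\nabla_\nu\varphi=\varphi\left(R_{\mu\nu}-\frac R3g_{\mu\nu}\right)+\frac f6g_{\mu\nu}. \tag{1}
$$

In an $R_0$-degenerate model,
$$
f(R)=c\,(R-R_0)^n+\dots,\qquad c\neq0,\quad n\ge2 .
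$$
Every metric with $R\equiv R_0$ solves (1). We call these solutions *frozen* and all others *unfrozen*. A *background* $g^{(0)}$ is a frozen solution.

Let $I$ be an open interval in which $R_0$ is the only zero of $f'$. The ratio $f/f'=(R-R_0)/n+\dots$ is analytic on $I$. Wherever $R\in I$, equation (1) therefore reads
$$
\nabla_\mu\nabla_\nu\varphi=\varphi P_{\mu\nu},\qquad P_{\mu\nu}\equiv R_{\mu\nu}-q(R)g_{\mu\nu}, \tag{2}
$$
where
$$
q\equiv\frac R3-\frac{f}{6f'},\qquad q(R_0)=\frac{R_0}3,\qquad q'(R_0)=\frac{2n-1}{6n}. \tag{3}
$$
On any given exact solution, $\varphi$ thus obeys a linear homogeneous equation whose coefficients are regular at $R=R_0$.

More generally, suppose that $\nabla_\mu\nabla_\nu u-uP_{\mu\nu}=S_{\mu\nu}$, and write $J[u]=(u,\partial_\mu u)$. Along any curve $x(\lambda)$,
$$
\frac{du}{d\lambda}=\dot x^\mu\partial_\mu u,\qquad
\frac{d(\partial_\nu u)}{d\lambda}=\dot x^\mu\left(\Gamma^\rho_{\mu\nu}\partial_\rho u+P_{\mu\nu}u+S_{\mu\nu}\right). \tag{4}
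$$
This is a linear ordinary differential equation for $J[u]$. Uniqueness and continuous dependence for (4) give two facts on any connected region where $R\in I$.

* **(T1)** If $S=0$ and $J[u]$ vanishes at one point, then $u\equiv0$.
* **(T2)** Suppose that $g_k\to g$ in $C^2$ and $S_k\to S$ in $C^0$ on compact sets, and that $J[u_k]$ converges at one point. Then $u_k$ converges in $C^2$ on compact sets to a solution of the limiting equation.

In (T2), equation (4) gives convergence in $C^1$, and the equation for $u_k$ then gives the second derivatives. The limit is smooth if $g$ and $S$ are.

On a background, equation (2) defines the operator
$$
L_{\mu\nu}\psi\equiv\nabla_\mu\nabla_\nu\psi-\psi\left(R^{(0)}_{\mu\nu}-\frac{R_0}3g^{(0)}_{\mu\nu}\right). \tag{5}
$$
We call solutions of $L\psi=0$ *static potentials*, as in Riemannian geometry; the background itself need not be static. By (T1) they form a space $\mathcal N$ of dimension at most five.

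A superscript $(h)$ denotes the part linear in a metric perturbation $h_{\mu\nu}$. The linearised EOM of [6–8] are $LR^{(h)}=0$ for $n=2$. For $n\geq3$ they hold identically.

## III. Non-perturbative rigidity

Consider an exact solution, and the closed set on which $R=R_0$ and $\nabla\varphi=0$. Each of its points has a connected neighbourhood where $R\in I$. By (T1), $\varphi=0$ on that neighbourhood, and hence $R=R_0$ there. The set is thus also open, so it is either empty or the whole space-time. Since $\nabla\varphi=f''(R)\nabla R$, we obtain:

**Result 1.** *Let an exact solution of an $R_0$-degenerate model have $R=R_0$ at a point $p$. If $\nabla R(p)=0$, or if $f''(R_0)=0$, the solution is frozen. In particular, a solution with $R=R_0$ on some open set has $R\equiv R_0$.*

This excludes compactly supported excitations of $R$. We turn to decaying ones.

First let $R_0=0$. Suppose that, along one coordinate ray $(t_0,\lambda\vec e\,)$ and for some $\delta>0$,
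$$
g_{\mu\nu}\to\eta_{\mu\nu},\quad \partial g=O(\lambda^{-1-\delta}),\quad R_{\mu\nu}=O(\lambda^{-2-\delta}),\quad\partial R=O(\lambda^{-1}). \tag{6}
$$
Then $P_{\mu\nu}=O(\lambda^{-2-\delta})$, both $\varphi$ and $\partial\varphi$ tend to zero, and
$$
m\equiv\sup_{\lambda\ge\lambda_0}\left(|\varphi|+\lambda|\partial\varphi|\right)<\infty .
$$
Integrating (4) inwards from infinity gives $|\partial\varphi|\le Cm\lambda^{-1-\delta}$ and then $|\varphi|\le Cm\lambda^{-\delta}$, with $C$ independent of $\lambda_0$. Hence $m\le2C\lambda_0^{-\delta}m$. For large $\lambda_0$ this forces $m=0$, and Result 1 applies.

Now let $R_0\ne0$ and $g=g^{(0)}+h$, with $g^{(0)}$ MS. On de Sitter (dS) space-time we use planar coordinates, $ds^2=-dt^2+e^{2H_0t}d\vec x^{\,2}$ with $R_0=12H_0^2$. Substitution in (5) shows that $\mathcal N$ is spanned by
$$
e^{H_0t},\qquad x^ie^{H_0t},\qquad e^{-H_0t}-H_0^2\,\vec x^{\,2}e^{H_0t}. \tag{7}
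$$
Only the first of these is listed in [6]. None is localised, so the conclusion drawn there stands.

Along a ray at fixed $t$, the background system (4) is $dJ/d\lambda=A_0J$ with $A_0$ constant. By (7), $\|e^{\pm\lambda A_0}\|=O(\lambda^2)$. On anti-de Sitter (AdS) space-time of radius $\ell$, take instead a unit-speed spacelike geodesic and a parallel frame. Then $A_0$ is again constant, and $\|e^{\pm\lambda A_0}\|=O(e^{\lambda/\ell})$. Assume that, along the curve, $h$ and its first three derivatives are
$$
O(\lambda^{-5-\delta})\quad\text{(dS)},\qquad O(e^{-(2+\delta)\lambda/\ell})\quad\text{(AdS)}. \tag{8}
$$
Then $y=e^{-\lambda A_0}J[\varphi]$ tends to zero and obeys $dy/d\lambda=By$ with $\int^\infty\|B\|\,d\lambda<\infty$. Grönwall's inequality gives $y\equiv0$. We have proved:

**Result 2.** *An exact solution of an $R_0$-degenerate model that approaches the MS background along a single ray, in the sense of (6) or (8), is frozen. In particular, every asymptotically flat vacuum solution of an $(R_0=0)$-degenerate model has $R\equiv0$.*

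No smallness or symmetry is assumed. For static solutions of $R^2$ gravity, compare [17].

Frozen solutions have no deterministic evolution. To see this, let $g^{(0)}$ be globally hyperbolic and put $\hat g=g^{(0)}+\varepsilon h$ with $h$ arbitrary. The metric $\Omega^2\hat g$ is frozen provided that
$$
6\hat\Box\Omega=\hat R\,\Omega-R_0\Omega^3 .
$$
With Cauchy data $(1,0)$, this wave equation has a positive solution on any compact region for small $\varepsilon$. The conformal class can therefore be deformed at will in the future without altering the past. Propagating modes must be sought among the unfrozen solutions.

## IV. Unfrozen solutions near a background

We call a background $(M,g^{(0)})$ *accessible* if it is a limit, in $C^2$ on compact sets, of unfrozen solutions $g_k$. The $g_k$ may be defined on an increasing sequence of connected open sets exhausting $M$.

### A. Necessary conditions

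Let $g_k$ be such a sequence. Fix a point $p$ and a Euclidean norm on the values of $J$ at $p$. By Result 1, $J[\varphi_k](p)\neq0$ for large $k$, so we may define
$$
\Phi_k=\varphi_k/|J[\varphi_k](p)| .
$$
These functions still solve (2). Along a subsequence the unit vectors $J[\Phi_k](p)$ converge, and (T2) gives
$$
\Phi_k\to\psi\in\mathcal N,\qquad\psi\not\equiv0. \tag{9}
$$

If $n\ge3$, Result 1 shows that $\Phi_k$ has no zeros on a given compact set for large $k$. Up to a sign, therefore, $\psi\ge0$. A zero of $\psi$ would be a minimum, where $J[\psi]=0$, contradicting (T1). Thus $\psi>0$ in this case.

Suppose further that $g_k=g_{\varepsilon_k}$, where $g_\varepsilon=g^{(0)}+\varepsilon h+O(\varepsilon^2)$ is a smooth family and $\varepsilon_k\to0$. The operator in (2) then expands as $L+\varepsilon L'+O(\varepsilon^2)$, where
$$
L'_{\mu\nu}u=-\Gamma^{(h)\rho}_{\mu\nu}\partial_\rho u-P^{(h)}_{\mu\nu}u .
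$$
Choose $\psi_k\in\mathcal N$ so that $J[\Phi_k-\psi_k](p)$ is orthogonal to $J[\mathcal N](p)$, and set $\chi_k=(\Phi_k-\psi_k)/\varepsilon_k$. Then $L\chi_k\to-L'\psi$.

The numbers $m_k=|J[\chi_k](p)|$ are bounded. Otherwise, by (T2), a subsequence of $\chi_k/m_k$ would tend to an element of $\mathcal N$ whose value of $J$ at $p$ is a unit vector orthogonal to $J[\mathcal N](p)$, which is impossible. So a subsequence of $\chi_k$ converges to some $\chi$ with $L\chi=-L'\psi$. By (3), this equation is
$$
L_{\mu\nu}\chi=\Gamma^{(h)\rho}_{\mu\nu}\partial_\rho\psi+\psi\left[R^{(h)}_{\mu\nu}-\frac{R_0}3h_{\mu\nu}-\frac{2n-1}{6n}R^{(h)}g^{(0)}_{\mu\nu}\right]. \tag{10}
$$

Finally, $\varphi_k/(nc\,\varepsilon_k^{n-1})$ tends to $(R^{(h)})^{n-1}$ and is a constant multiple of $\Phi_k$. Evaluation at a point where $\psi\neq0$ shows that these constants converge. Hence
$$
(R^{(h)})^{n-1}=b\,\psi \tag{11}
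$$
for some constant $b$, possibly zero. Analyticity in $\varepsilon$ was not used, so (10) and (11) hold even if $R-R_0$ vanishes to all orders in $\varepsilon$.

### B. Sufficiency

For any function $U(\Phi)$, consider the scalar-tensor equations
$$
\mathcal E_{\mu\nu}\equiv\Phi R_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi-Wg_{\mu\nu}=0,\qquad \mathcal S\equiv\Box\Phi-Y=0, \tag{12}
$$
with $W=(\Phi U'+U)/6$ and $Y=(\Phi U'-2U)/3$. They satisfy
$$
\mathcal E^\mu{}_\mu+\mathcal S=\Phi\,(R-U'). \tag{13}
$$
Where $\Phi>0$, the variables $\tilde g=\Phi g$ and $\sigma=\ln\Phi$ turn (12) into the Einstein-scalar system
$$
\tilde R_{\mu\nu}=\tfrac32\partial_\mu\sigma\,\partial_\nu\sigma+\tfrac12V\tilde g_{\mu\nu},\qquad3\tilde\Box\sigma=\frac{dV}{d\sigma},\qquad V=e^{-2\sigma}U(e^\sigma). \tag{14}
$$

The usual choice $\Phi=f'(R)$ fails on a background, because it vanishes there. However, multiplying $f$ by a constant does not change the vacuum EOM. We therefore introduce a parameter $s$ and set
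$$
R=R_0+s\rho,\qquad\Phi=\frac{f'(R_0+s\rho)}{nc\,s^{n-1}}=\rho^{n-1}+O(s).
$$
For small $s$, this has an analytic inverse $\rho_s(\Phi)>0$ on any compact subinterval of $\Phi>0$. Define
$$
U_s(\Phi)=\Phi\,(R_0+s\rho_s)-\frac{f(R_0+s\rho_s)}{nc\,s^{n-1}}=R_0\Phi+O(s). \tag{15}
$$
This function is analytic in $s$, including at $s=0$. It obeys $U_s'=R_0+s\rho_s$ and $W=\Phi\,q(U_s')$. By (13), system (12) with $U=U_s$ and $\Phi>0$ is equivalent to
$$
\nabla_\mu\nabla_\nu\Phi=\Phi P_{\mu\nu},\qquad R=R_0+s\rho_s(\Phi). \tag{16}
$$
For $s\neq0$, its solutions solve the $f(R)$ EOM and have $R\ne R_0$ everywhere. For $s=0$, it is solved by $(g^{(0)},\psi)$ for any positive $\psi\in\mathcal N$. The degenerate background has become a regular solution of (14).

Now let $(h,\chi)$ solve (10) and (11) with $\psi>0$. By continuity, $R^{(h)}=a\psi^{1/(n-1)}$ for a constant $a$. Put
$$
g=g^{(0)}+\varepsilon h,\qquad\Phi=\psi+\varepsilon\chi,\qquad s=a\varepsilon+\varepsilon^2. \tag{17}
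$$
The terms of order $\varepsilon$ in (16) are exactly (10) and $R^{(h)}=a\psi^{1/(n-1)}$. So (17) solves (16), and hence (14), up to $O(\varepsilon^2)$.

Suppose that the background is globally hyperbolic with a non-compact Cauchy surface. Appendix A shows that, on any relatively compact region, a correction of order $\varepsilon^2$ then makes (17) an exact solution. For small $\varepsilon\ne0$ we have $s\neq0$, so this solution is unfrozen. The choice $h=\chi=0$ is allowed, and it proves accessibility. We arrive at the following two statements.

**Result 3.** *An accessible background carries a non-zero static potential, which has no zeros if $f''(R_0)=0$. Conversely, a globally hyperbolic background with a non-compact Cauchy surface and a positive static potential is accessible.*

**Result 4.** *Consider any $R_0$-degenerate model and any background.*

*(i) Let $h$ be tangent to a smooth family of exact solutions that are unfrozen along a sequence $\varepsilon_k\to0$. Then (10) and (11) hold for some non-zero $\psi\in\mathcal N$, some function $\chi$ and some constant $b$.*

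*(ii) Let the background be globally hyperbolic with a non-compact Cauchy surface, and let (10) and (11) hold with $\psi\in\mathcal N$ positive. Then, on every relatively compact region, $h$ is tangent to a smooth family of exact solutions that are unfrozen for all small $\varepsilon\neq0$.*

*(iii) For fixed $\psi>0$ and $a$, these conditions are the linearisation of the Einstein-scalar system (14) about $(\psi g^{(0)},\ln\psi)$, with a prescribed source proportional to $a$. They therefore propagate exactly three degrees of freedom.*

For a given $\psi$, equation (10) determines $\chi$ from $h$ up to the finite-dimensional space $\mathcal N$. All three modes are thus visible in the metric perturbation itself.

### C. Inaccessible backgrounds

Suppose that a connected open set $O$, however small, carries no non-zero static potential. Then there is a $C^2$ neighbourhood of $g^{(0)}$, on some compact subset of $O$, that contains only frozen solutions. Otherwise we could select a sequence contradicting (9). By Result 1, these solutions remain frozen on any connected extension. We give two examples.

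First, let $g^{(0)}$ be an Einstein metric with $R_0\ne0$. Then $L\psi=0$ reads $\nabla_\mu\nabla_\nu\psi=-(R_0/12)\psi g^{(0)}_{\mu\nu}$. Commuting derivatives, and contracting with $\nabla^\nu\psi$, gives respectively
$$
C_{\mu\nu\rho\sigma}\nabla^\sigma\psi=0,\qquad(\nabla\psi)^2+\frac{R_0}{12}\psi^2=\text{const}.
$$
A Weyl tensor annihilated by a non-null vector is a trace-free curvature tensor in three dimensions, and so vanishes. Hence $(\nabla\psi)^2=0$ on the open set where $C_{\mu\nu\rho\sigma}\neq0$. There $\psi$ is locally constant, and $L\psi=0$ forces $\psi=0$.

Second, let $R_0=0$ and take the Reissner–Nordström metric, with $-g_{tt}=F=1-2M/r+Q^2/r^2$ and $MQ\ne0$. The components of $L\psi=0$ that mix $(t,r)$ with the angles give $\psi=u(t,r)+r\,w(\theta,\phi)$. The $rr$ component is
$$
F\psi_{rr}+\tfrac12F'\psi_r+Q^2\psi/r^4=0 .
$$
The term $rw$ contributes $Mw/r^2$ to this equation, so $w$ is constant. The angular components then give $F\psi_r=Q^2\psi/r^3$. Eliminating $\psi_r$ and $\psi_{rr}$ leaves $Q^2(2r-3M)\psi=0$, so $\psi=0$.

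**Corollary.** *For $R_0\neq0$, an accessible Einstein background is locally MS. In particular, Schwarzschild–(A)dS and Kerr–(A)dS with non-zero mass are inaccessible. For $R_0=0$, Reissner–Nordström with $MQ\ne0$ is inaccessible. The Schwarzschild and Kerr black-hole exteriors are accessible, with $\psi=1$.*

The linear spectrum is empty on all of these backgrounds [7,8], so it does not detect this distinction.

## V. Maximally-symmetric backgrounds

Every point of a MS background has a globally hyperbolic neighbourhood with a positive static potential, so Result 4 applies there. We set $a=0$, since the source only adds a particular solution.

### A. $(R_0=0)$-degenerate models

On Minkowski space-time, $\mathcal N$ consists of the affine functions. The only ones that are positive everywhere are constant. With $\psi=1$, equations (10) and (11) become $R^{(h)}_{\mu\nu}=\partial_\mu\partial_\nu\chi$ and $R^{(h)}=0$. Their general solution is
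$$
h_{\mu\nu}=h^{\rm GR}_{\mu\nu}-\chi\,\eta_{\mu\nu},\qquad\Box\chi=0, \tag{18}
$$
where $h^{\rm GR}$ solves the linearised vacuum Einstein equations. These are massless modes of helicity $\pm2$ and $0$.

### B. $(R_0\neq0)$-degenerate models

At $s=0$, system (12) states that the five-dimensional metric $g+\Phi^2dy^2$ is Einstein, with Ricci tensor equal to $R_0/3$ times the metric. If $g^{(0)}$ is MS, then $g^{(0)}+\psi^2dy^2$ has constant curvature $R_0/12$. The modes are therefore the five-dimensional gravitons that are independent of $y$ and even under $y\to-y$.

For planar dS, take $\psi=e^{H_0t}$, which gives planar dS in five dimensions. For $\vec k\ne\vec0$, its vacuum perturbations are transverse and traceless up to gauge. Three of the five polarisations are even in $y$. They have $h_{0\mu}=0$ and
$$
h_{ij}=e^{2H_0t}\left[e^+_{ij}\Theta_++e^\times_{ij}\Theta_\times-\left(\delta_{ij}-\frac{k_ik_j}{k^2}\right)\Theta_0\right]e^{i\vec k\cdot\vec x},\qquad\chi=e^{H_0t}\,\Theta_0\,e^{i\vec k\cdot\vec x}, \tag{19}
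$$
where $e^{+}_{ij}$ and $e^{\times}_{ij}$ are the usual polarisation tensors. Each amplitude obeys
$$
\ddot\Theta+4H_0\dot\Theta+k^2e^{-2H_0t}\Theta=0. \tag{20}
$$
The solutions are $z^2H^{(1,2)}_2(z)$ with $z=ke^{-H_0t}/H_0$, and they stay bounded as $t\to\infty$. Gravitons of non-degenerate models have instead friction $3H_0$ and Hankel index $3/2$ [6]. In summary:

**Result 5.** *In every $R_0$-degenerate model, each positive static potential on a MS background supports two tensor modes and one scalar mode. They are given by (18) on Minkowski space-time, and by (19) and (20) on planar dS with $\psi=e^{H_0t}$. On any bounded region, every smooth real superposition of these modes is the first-order term of a family of exact unfrozen solutions.*

This is consistent with [6–8]. The modes have $R^{(h)}=0$, so the quadratic action does not see them. Along the exact family,
$$
R-R_0=\varepsilon^2\psi^{1/(n-1)}+O(\varepsilon^3).
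$$
This term is not normalisable, as Result 2 leads one to expect. An expansion restricted to normalisable modes discards it, and so loses equation (10).

## VI. Solutions crossing $f'(R)=0$

For $n=2$, the potential in (9) may change sign, which leads us to crossings. These have been studied with spherical symmetry [18] and in cosmology [7,8,19]. In this section we assume only that $f'(R_*)=0\ne f''(R_*)$. This includes the Starobinsky model, for which $f(R_*)\neq0$. Near $R_*$, unfrozen solutions obey (12) with $\Phi=\varphi$ and $U$ the Legendre transform of $f$.

On the set $R=R_*$, equation (1) gives $\nabla_\mu\nabla_\nu\varphi=f(R_*)g_{\mu\nu}/6$. Let $\Sigma$ be a connected spacelike hypersurface in this set, with $\nabla\varphi\neq0$. Use Gaussian coordinates $g=-dt^2+\gamma_{ij}dx^idx^j$ with $\Sigma$ at $t=0$, and put $K_{ij}=\dot\gamma_{ij}/2$. The $0i$ and $ij$ components give
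$$
\dot\varphi|_\Sigma=v=\text{const}\neq0,\qquad K_{ij}|_\Sigma=-\frac{f(R_*)}{6v}\gamma_{ij}. \tag{21}
$$
So $\Sigma$ is totally umbilic, and it is totally geodesic in degenerate models.

There are no further conditions. In the Einstein frame a crossing is an isotropic singularity. The 3-metric is known to be the free datum at such a singularity, both for perfect fluids [15] and, under a condition on the potential, for scalar fields [16]. The existence statement below is the Jordan-frame counterpart of those theorems and overlaps with [16]. Appendix B proves it in the form needed here, for every smooth $U$ and with smooth dependence on a parameter.

The momentum conjugate to $\gamma_{ij}$ for the action $(2\kappa)^{-1}\int\sqrt{-g}\,(\varphi R-U)$ is
$$
\pi^{ij}=\frac{\sqrt\gamma}{2\kappa}\left[\varphi(K^{ij}-K\gamma^{ij})-\dot\varphi\,\gamma^{ij}\right].
$$
For a family of crossing solutions with $\Sigma$ compact, we may evaluate the symplectic form on the crossing slice. There $\varphi=\delta\varphi=0$, so the symplectic potential is $\int\pi^{ij}\delta\gamma_{ij}=-(v/\kappa)\,\delta\mathrm{Vol}(\Sigma)$. Hence:

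**Result 6.** *Let $f'(R_*)=0\neq f''(R_*)$. For every closed Riemannian 3-manifold $(\Sigma,\gamma)$ and constant $v\ne0$, there is a smooth solution near $\Sigma$ that crosses $R=R_*$ with data (21). It is unique up to isometry. On these solutions the symplectic form is $-\kappa^{-1}\delta v\wedge\delta\mathrm{Vol}(\Sigma)$, which has rank two.*

Smooth crossing thus leaves one global conjugate pair and no local ones.

We can now extend Result 3. For $n=2$, the function (15) is also smooth through $\Phi=0$. Let the zero set of $\psi\in\mathcal N$ be a compact spacelike Cauchy surface, with induced data $(\gamma,v)$. Apply Appendix B to $U_s$, with $s=\varepsilon$, and to any smooth curve of metrics $\gamma_\varepsilon$ through $\gamma$.

By uniqueness, the resulting family reduces to $(g^{(0)},\psi)$ at $\varepsilon=0$. Cauchy stability for (14) extends it to any compact time slab, since $\psi\neq0$ away from $\Sigma$. Such backgrounds are therefore accessible. An example is the whole of dS space-time, with $\psi=\sinh H_0t$ in global coordinates.

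## VII. Conclusions

We have studied the exact vacuum solutions of degenerate $f(R)$ models near backgrounds with $R=R_0$. Our findings are these:

* The absence of localised scalaron excitations is exact. It holds at any amplitude and for every order of degeneracy.
* Backgrounds with the same empty linear spectrum can have very different neighbourhoods. Without a static potential, all nearby solutions are frozen.
* With a positive static potential, three degrees of freedom appear at first order in the metric. They obey (10) and (11), and they integrate to exact solutions on bounded regions.
* A smooth spacelike crossing of $f'(R)=0$ requires (21) and nothing else. The crossing solutions carry no local conjugate pairs.

The necessary conditions in Results 3 and 4 hold without restriction. We have not proved converses across timelike or null zero sets of $\psi$. Nor have we treated positive $\psi$ on an entire compact Cauchy surface, where Killing vectors may obstruct integrability. The existence results concern bounded regions and make no claim about long-time stability.

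None of this makes degenerate models viable. By Result 2, their asymptotically flat vacuum solutions are all frozen, and frozen solutions do not evolve deterministically.

## Appendix A: Integration of first-order solutions

Let $O$ be a relatively compact region and $\Sigma$ a smooth, non-compact, spacelike Cauchy surface. Choose a smooth bounded domain $\mathcal B\subset\Sigma$ such that $\bar O$ lies in the interior of the domain of dependence of a compact subset of $\mathcal B$. All geometric quantities in this appendix refer to $\tilde g$.

The constraints of (14) are
$$
{}^{(3)}\!R-K_{ij}K^{ij}+K^2=\tfrac32\left(\Pi^2+|D\sigma|^2\right)+V,\qquad D^jK_{ij}-D_iK=\tfrac32\Pi D_i\sigma, \tag{A1}
$$
where $\Pi$ is the normal derivative of $\sigma$. The data induced by (17) satisfy them on $\bar{\mathcal B}$ up to $O(\varepsilon^2)$. Let $\mathcal C$ be the linearisation of (A1) with respect to $(\gamma,K)$ at $\varepsilon=0$.

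**Surjectivity.** Consider the variations
$$
\delta\gamma_{ij}=\alpha\gamma_{ij},\qquad\delta K_{ij}=2D_{(i}X_{j)}-\tfrac23\gamma_{ij}D_kX^k,
$$
with $\alpha$ and $X$ vanishing on $\partial\mathcal B$. On them, the principal part of $\mathcal C$ consists of $-2\Delta\alpha$ and the conformal vector Laplacian of $X$. This is a strongly elliptic Dirichlet problem. It is Fredholm from $C^{2,1/2}$ to $C^{0,1/2}$, and its cokernel is a finite-dimensional space of smooth pairs $(N,Z^i)$.

Suppose that one such pair is orthogonal to $\mathcal C(\delta\gamma,\delta K)$ for all smooth variations on $\bar{\mathcal B}$, with no boundary conditions. Its extension by zero then solves $\mathcal C^*(N,Z)=0$ on $\Sigma$ as a distribution.

As in [20], the adjoint equations express $D_{(i}Z_{j)}$ linearly in $N$, and $D_iD_jN$ linearly in $(N,Z,DZ)$. The scalar field adds only terms without derivatives of $(N,Z)$. Differentiating the first relation and commuting derivatives expresses $D_iD_jZ_k$ linearly in $(N,DN,Z)$.

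Thus $T=(N,DN,Z,DZ)$ obeys a closed system $D_iT=\mathcal A_iT$ with smooth coefficients. It follows that $T$ is smooth. It vanishes on the non-empty open set $\Sigma\setminus\bar{\mathcal B}$, and so it vanishes everywhere by transport along curves. Consequently, adding finitely many smooth variations to those generated by $(\alpha,X)$ makes $\mathcal C$ surjective.

**Exact data.** Restrict $\mathcal C$ to a complement of its finite-dimensional kernel in this enlarged space. The implicit function theorem gives a correction to the data, smooth in $\varepsilon$, that solves (A1) exactly. The correction is $O(\varepsilon^2)$ because the error was. Elliptic regularity, applied also to the $\varepsilon$-derivatives, makes it jointly smooth inside $\mathcal B$.

**Evolution.** In a wave gauge, (14) is a quasilinear system of wave equations, and the gauge condition propagates when (A1) holds. Its solutions persist on compact subsets of the domain of dependence under small changes of data and parameters, and depend smoothly on them [21]. We obtain a smooth family of exact solutions near $\bar O$.

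The $\varepsilon$-derivative of this family and that of (17) solve the same linearised equations with the same linearised geometric data. By uniqueness for the linearised system, they differ by the Lie derivative of the background fields along some vector field. Pulling the family back by the flow of that field removes the difference. This completes the proof of Result 4(ii).

## Appendix B: The Cauchy problem at a crossing

We solve (12), for smooth $U$, with $\Phi=0$, $\dot\Phi=v$ and given $\gamma$ at $t=0$. A smooth field is called *negligible* if it vanishes to infinite order at $t=0$.

### 1. Formal solution

In Gaussian coordinates, $\mathcal E_{ij}=0$ and $\mathcal S=0$ read
$$
\Phi\left(\dot K_{ij}+KK_{ij}-2K_{ik}K^k{}_j+{}^{(3)}\!R_{ij}\right)+\dot\Phi K_{ij}=D_iD_j\Phi+W\gamma_{ij}, \tag{B1}
$$
$$
\ddot\Phi+K\dot\Phi-\Delta\Phi+Y=0. \tag{B2}
$$
Denote the Taylor coefficients in $t$ by $\Phi_m$ and $K_m$. At order $t^0$, (B1) gives $vK_0=W(0)\gamma$, which is (21).

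For $m\ge1$, order $t^{m-1}$ of (B2) determines $\Phi_{m+1}$ from earlier coefficients. Order $t^m$ of (B1) then determines $K_m$, whose coefficient is $(m+1)v\ne0$. The formal solution therefore exists and is unique.

Put $A=\mathcal E_{00}$ and $B_i=\mathcal E_{0i}$. With $\mathcal S=0$, the Bianchi identity gives
$$
\nabla^\mu\left(\mathcal E_{\mu\nu}-\tfrac12g_{\mu\nu}\mathcal E^\rho{}_\rho\right)=-\tfrac12(R-U')\,\partial_\nu\Phi .
$$
Using (13) and $\mathcal E_{ij}=0$, its components are
$$
\partial_t(\Phi A)+2K\Phi A=2\Phi D^iB_i,\qquad\dot B_i+KB_i=\tfrac12\Phi D_i(A/\Phi).
$$
At $t=0$ we have $\Phi A=0$ and $B_i=-D_iv=0$. If $B=O(t^m)$, the first equation gives $A=O(t^{m+1})$, and the second gives $B=O(t^{m+2})$. So both vanish to all orders.

By Borel's lemma there are smooth fields $(\bar g,\bar\Phi)$ with these Taylor series. They solve (12) up to negligible errors.

### 2. A singular wave equation

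**Lemma.** *Let $u$ be a time-dependent section of a vector bundle over $\Sigma$, with a fixed connection $D$ and $D_0=\partial_t$. Consider*
$$
G^{\alpha\beta}(t,x,u)D_\alpha D_\beta u=t^{-2}\mathcal F(t,x,u,tDu). \tag{B3}
$$
*Assume that $G$ and $\mathcal F$ are smooth for $t\ge0$ and small $(u,tDu)$, that $G^{00}<0$, that $G^{ij}$ is positive definite, and that $\mathcal F(t,x,0,0)$ is negligible. Then (B3) has a unique negligible solution for small $t\geq0$. It depends smoothly on a parameter if $G$ and $\mathcal F$ do.*

*Proof.* We approximate by regular Cauchy problems, a standard device for Fuchsian equations [22]. Normalise $G^{00}=-1$ and set $z=(u,z_0,z_i)=(u,t\dot u,tD_iu)$. Then
$$
\dot u=\frac{z_0}t,\qquad\dot z_0-2G^{0i}D_iz_0-G^{ij}D_iz_j=\frac{z_0-\mathcal F}t,\qquad G^{ij}(\dot z_j-D_jz_0)=\frac{G^{ij}z_j}t .
$$
This system is symmetric hyperbolic, and it preserves the relation $z_i=tD_iu$.

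Solve it with $z=0$ at $t=\tau>0$. While $\|z\|_{C^1}$ stays below a small fixed number, we have $|\dot z|\le C/t$. The Moser estimates [23] then give, for an energy $E_k$ equivalent to $\|z\|_{H^k}$ with $k\ge4$,
$$
\dot E_k\le\frac{C_k}t\left(E_k+\|\mathcal F(t,\cdot,0,0)\|_{H^k}\right).
$$
Hence, for every $N>C_k$,
$$
E_k(t)\le C_{k,N}\int_\tau^t(t/t')^{C_k}\,t'^{\,N-1}dt'\le C'_{k,N}\,t^N,
$$
uniformly in $\tau$. The case $k=4$ keeps $\|z\|_{C^1}$ small up to a time $t_1$ independent of $\tau$, so the solutions exist on $[\tau,t_1]$. Time derivatives are bounded through the equation. By the Arzelà–Ascoli theorem, a subsequence converges as $\tau\to0$ to a negligible solution.

The difference $d$ of two negligible solutions obeys $\|d(t)\|_{L^2}\le C'(t/\tau)^C\|d(\tau)\|_{L^2}$. The right-hand side tends to zero with $\tau$, which proves uniqueness. A parameter may be treated, after a cut-off, as an extra coordinate on a circle, and the same estimates apply. ∎

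### 3. Existence and uniqueness

Take $v>0$ and $t>0$. The other cases follow by reversing $t$, or by replacing $(\Phi,U(\Phi))$ with $(-\Phi,-U(-\Phi))$. Write
$$
\tilde g=\bar\Phi\,(\bar g+u),\qquad\sigma=\ln\bar\Phi+w,\qquad\mathcal H^\mu=\tilde g^{\alpha\beta}\left(\Gamma[\tilde g]-\Gamma[\bar\Phi\bar g]\right)^\mu_{\alpha\beta}.
$$
In (14), replace $\tilde R_{\mu\nu}$ by $\tilde R_{\mu\nu}-\tilde\nabla_{(\mu}\mathcal H_{\nu)}$, and multiply the scalar equation by $\bar\Phi$.

The resulting system for $(u,w)$ has the form (B3), with $G=(\bar g+u)^{-1}$. Indeed, $\bar\Phi$ enters the derivative terms only through $\partial\ln\bar\Phi$ and $\partial^2\ln\bar\Phi$. These are $t^{-1}$ and $t^{-2}$ times smooth fields, and each term contains two derivatives in total. The potential terms are $t^{-1}$ times smooth functions. At $u=w=0$ the error is negligible.

The Lemma gives a negligible solution $(u,w)$, so $\mathcal H$ is negligible as well. The Bianchi identity gives $\tilde\Box\mathcal H_\mu+\tilde R_\mu{}^\nu\mathcal H_\nu=0$. After multiplication by $\bar\Phi$, this is a homogeneous equation of the form (B3), so $\mathcal H=0$.

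Thus $\Phi=\bar\Phi e^w$ and $g=e^{-w}(\bar g+u)$ solve (12). The solutions on the two sides share their Taylor series at $t=0$, so they join smoothly. By (13) and continuity, $R=U'(\Phi)$ throughout, and the $f(R)$ EOM hold.

For uniqueness, take two smooth solutions with the same $(\gamma,v)$, each in its Gaussian coordinates. By step 1 their difference is negligible. Use the first as $(\bar g,\bar\Phi)$, and seek a wave map from the Einstein-frame metric of the second to that of the first, in the form
$$
(t,x)\mapsto\left(t(1+\zeta^0),\ \exp_x(t\vec\zeta\,)\right).
$$
The differential of this map is a smooth function of $(t,x,\zeta,tD\zeta)$. The Christoffel symbols of both metrics are $t^{-1}$ times smooth functions of $(t,x,\zeta)$. The wave-map equation for $\zeta$ therefore has the form (B3), with negligible error at $\zeta=0$.

Its negligible solution is a diffeomorphism near $\Sigma$. It brings the second solution into the gauge $\mathcal H=0$ with $(u,w)$ negligible. Since $(u,w)=0$ also solves the reduced system, the Lemma shows that the two solutions are isometric.
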